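\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[The formal quintic and its Picard-Fuchs operator]
{A short proof of the holomorphic anomaly equations
for the formal quintic}
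\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lho and Pandharipande on
finite generation and holomorphic anomaly for the formal quintic.
The quantum product factors the Picard-Fuchs operator into operators of
first order. The generators are, up to normalization, coefficients of
the partial products, and the dependence of the $R$-matrix on them can
be read off to all orders at once. Both anomaly equations follow by
cutting an edge in Givental's graph sum.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Formal quintic invariants}
Let the torus $(\CC^*)^5$ act on $\PP^4$, with weights
$\lambda_0,\ldots,\lambda_4$ on $H^0(\PP^4,\mathcal{O}(1))$, and let $H$
be the equivariant hyperplane class. Write $\pi$ and $f$ for the
universal curve and the universal map over $\Mb_{g,n}(\PP^4,d)$.
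For $2g-2+n>0$, the correlators of the \emph{formal quintic} are
\[
\lan\gamma_1,\ldots,\gamma_n\ran_g=\sum_{d\geq0}Q^d
\int_{[\Mb_{g,n}(\PP^4,d)]^{vir}}
e\big(R\pi_*f^*\mathcal{O}(5)\big)\prod_{j=1}^n\mathrm{ev}_j^*(\gamma_j)\,.
\]
The integrals are defined by localization and evaluated at
\[
\lambda_i=\zeta^i\,,\qquad \zeta=e^{2\pi\sqrt{-1}/5}\,.
\]
We always express $Q$ in terms of $q$ by the mirror map $Q=e^T$, where
$T=I_1/I_0$ and
\[
I_0=\sum_{d\geq0}\frac{(5d)!}{(d!)^5}\,q^d\,,\qquad
I_1=I_0\log q+5\sum_{d\geq1}\frac{(5d)!}{(d!)^5}
\Big(\sum_{r=d+1}^{5d}\frac1r\Big)q^d\,.
\]

The B-model series of \cite{LP2} are defined by the same integrals over
the moduli spaces of stable quotients, multiplied by $I_0^{2g-2+n}$.
The wall-crossing theorem of Ciocan-Fontanine and Kim \cite{CK} states
\[
I_0^{2g-2+n}\,\lan H,\ldots,H\ran^{\mathsf{SQ}}_{g,n}
=\lan H,\ldots,H\ran_g\,.
\]
So the series denoted by $\widetilde{\F}^{\mathsf B}_g$ in \cite{LP2} is
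\[
\F_g=\lan\ \ran_g\,,\qquad g\geq2\,,
\]
and stable quotients will play no further role. In genus 1, only
derivatives occur, and $\partial\F_1/\partial T$ stands for
$\lan H\ran_1$.

\subsection{The anomaly equations}
Let $\DD=q\frac{d}{dq}$. A prime will always denote the derivative
by $\DD$. Set
\begin{gather*}
L=(1-5^5q)^{-1/5}\,,\qquad C_0=I_0\,,\qquad C_1=T'\,,\\
\X=C_0'/C_0\,,\qquad \X_1=\X'\,,\qquad \X_2=\X''\,,\qquad \Y=C_1'/C_1\,.
\end{gather*}
After collecting terms, the generators of \cite{LP2} are
\begin{equation}\label{gens}
\begin{aligned}
K_2&=-L^{-5}\X\,,\\
A_2&=-\tfrac15L^{-5}\big(\Y+2\X+\tfrac35\big)\,,\\
A_4&=\tfrac1{25}L^{-10}\big(\X_1-\X^2-\X\Y+\tfrac2{25}\big)\,,\\
A_6&=\tfrac1{250}L^{-15}\Big(\X_2+4\X\X_1-\X^2\Y\\
&\hspace{60pt}+(1-L^5)\big(\X_1+\X^2+\tfrac25\X\big)
+\tfrac4{125}-\tfrac1{25}L^5\Big)\,.
\end{aligned}
\end{equation}
They define three subrings of $\CC[[q]]$,
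\[
\LL=\CC[L^{\pm1}]\,,\qquad
\BB=\LL[K_2,A_2,A_4,A_6]\,,\qquad
\AAA=\BB[C_0^{\pm1},C_1^{\pm1}]\,.
\]
By Proposition \ref{indep} below, the six generators are algebraically
independent over $\LL$. Partial derivatives with respect to them are
therefore well-defined on $\AAA$.

The following two results are Theorems 1 and 2 of Lho and
Pandharipande \cite{LP2}.

\begin{Thm}\label{fg}
The series of the formal quintic satisfy
\begin{enumerate}
\item[(i)] $\F_g\in C_0^{2g-2}\,\BB$ when $g\geq2$,
\vspace{4pt}
\item[(ii)] $\frac{\partial^k\F_g}{\partial T^k}\in
C_0^{2g-2}\,C_1^{-k}\,\BB$ when $g\geq1$ and $k\geq1$.
\end{enumerate}
In particular, they lie in
$\LL[A_2,A_4,A_6,C_0^{\pm1},C_1^{-1},K_2]$, and the $k^{th}$ derivative
is homogeneous of degree $k$ in $C_1^{-1}$.
\end{Thm}

\begin{Thm}\label{hae}
Let $g\geq2$. In the ring $\LL[A_2,A_4,A_6,C_0^{\pm1},C_1^{-1},K_2]$,
\begin{multline*}
\frac{1}{C_0^2C_1^2}\left(\frac{\partial\F_g}{\partial A_2}
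-\frac{K_2}{5}\frac{\partial\F_g}{\partial A_4}
+\frac{K_2^2}{50}\frac{\partial\F_g}{\partial A_6}\right)\\
=\frac12\sum_{h=1}^{g-1}\frac{\partial\F_h}{\partial T}
\frac{\partial\F_{g-h}}{\partial T}
+\frac12\frac{\partial^2\F_{g-1}}{\partial T^2}\,,
\end{multline*}
\[
\frac{\partial\F_g}{\partial K_2}=0\,.
\]
\end{Thm}

In \cite{LP2}, the theorems are stated for certain canonical lifts of
the series to a free polynomial ring. By independence, a series has at
most one lift. The statements above therefore apply to the canonical
lifts.

\subsection{Earlier work}
The equations originate in the physics of the true quintic
\cite{BCOV,YY,ASYZ}. The proof in \cite{LP2} localizes on the moduli of
stable quotients and differentiates the edge terms, a method introduced
for local $\PP^2$ in \cite{LP1}. The first proof of the second equation
is credited in \cite{LP2} to S.~Guo.

The closest work to ours is that of Guo, Janda, and Ruan \cite{GJR},
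who differentiate the $R$-matrix of the formal quintic on their way to
the equations for the true quintic; see also \cite{GJR2}. Chang, Guo,
and Li \cite{CGL} treat the true quintic by a different $R$-matrix
action. The formalism is applied to other targets in \cite{CI,GT}.
Our use of the graph sum, and of edge cutting, follows these papers.

Beyond the graph sum, the proof in \cite{LP2} needs three inputs. Our
contribution is a shorter treatment of each.
\begin{enumerate}
\item[$\bullet$] The dependence of the edge terms on the generators is
found there by running a recursion and simplifying with the identities
of Zagier-Zinger \cite{ZZ} and Yamaguchi-Yau \cite{YY}. We read it off
from one factorization of the Picard-Fuchs operator
(Propositions \ref{factor} and \ref{frame}).
\item[$\bullet$] Polynomiality in $L$ is quoted there from
\cite[Theorem 4]{ZZ}, whose proof rests on a calculation with Stirling
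numbers. We keep the induction of \cite{ZZ} and replace the calculation
by a divisibility argument of a few lines (Lemma \ref{poly}).
\item[$\bullet$] The divisor and string equations must there be lifted
to the free ring. Independence of the generators makes both liftings
unnecessary. The independence is known \cite{Mov,ZhZh}, and we include
a direct proof (Section \ref{secindep}).
\end{enumerate}

Besides the wall-crossing above, we quote two general theorems of
Gromov-Witten theory: the genus 0 mirror theorem (Section
\ref{secmirror}) and the Givental-Teleman formula (Section
\ref{secgraph}). No result of \cite{LP1,LP2,GJR,YY,ZZ} is assumed.

\section{Genus 0}

\subsection{Overview}
We write the quantum differential equation as a factorization of the
Picard-Fuchs operator and compute the partial products. Throughout,
products of operators and functions are compositions, and $\sU(y)$ is
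the result of applying $\sU$ to $y$. We abbreviate
\[
p=L^{-5}=1-5^5q\,.
\]

\subsection{Correlators}
The correlators are the integrals of a cohomological field theory
$\Omega$ with unit on $V=\CC[H]/(H^5-1)$. Exponents of $H$ are read
modulo 5. The twisted pairing is
\[
\eta(H^k,H^l)=\sum_{i=0}^4\lambda_i^{k+l-3}=
\begin{cases}5&\text{if }k+l\equiv3\,,\\0&\text{otherwise}\,.\end{cases}
\]
For $2g-2+n>0$, we have
\begin{align}
\lan\gamma_1,\ldots,\gamma_n,H\ran_g&=
\tfrac{\partial}{\partial T}\lan\gamma_1,\ldots,\gamma_n\ran_g\,,
\label{div}\\
\lan\gamma_1,\ldots,\gamma_n,1\ran_g&=0\,,\label{unit}\\
\lan H^{k_1},\ldots,H^{k_n}\ran_g&=0\quad\text{unless }
\textstyle\sum_jk_j\equiv n\pmod 5\,.\label{grade}
\end{align}
The first two are the divisor and unit axioms. For the third, note that
before specialization each coefficient is a symmetric function of the
$\lambda_i$, homogeneous of degree $\sum_j k_j-n$. Multiplication by
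$\zeta$ permutes the specialized weights, so the value vanishes unless
5 divides the degree.

By \eqref{grade}, quantum multiplication by $H$ is a weighted cyclic
shift,
\begin{equation}\label{shift}
C_1\,H\star H^k=\nu_k\,H^{k+1}\,,\qquad
\nu_k=\tfrac15C_1\lan H,H^k,H^{2-k}\ran_0\in1+q\,\CC[[q]]\,.
\end{equation}
Since $\nu_k=\nu_{2-k}$ and $H\star1=H$,
\[
\nu_0=\nu_2=C_1\,,\qquad \nu_3=\nu_4\,.
\]

\subsection{The mirror theorem}\label{secmirror}
Consider the series
\[
\sI=\sum_{d\geq0}q^{d+H/z}\,
\frac{\prod_{k=1}^{5d}(5H+kz)}{\prod_{k=1}^{d}\big((H+kz)^5-1\big)}
=I_0+I_1\frac Hz+O(z^{-2})\,.
\]
The two-point descendents in genus 0 define series $\sS(\gamma)$,
linear in $\gamma$, which satisfy the quantum differential equation.
Givental's equivariant mirror theorem \cite{G1}, see also \cite{CG},
evaluates $\sS(1)$. The two statements are
\begin{equation}\label{mirror}
z\,\DD\big(\sS(\gamma)\big)=\sS(C_1\,H\star\gamma)\quad(\gamma\in V)\,,
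\qquad \sS(1)=\sI/C_0\,.
\end{equation}

The Picard-Fuchs operator of the quintic is
\begin{equation}\label{PF}
\sP=\DD^4-(1-p)\prod_{j=1}^4\big(\DD+\tfrac j5\big)
=\DD^2p\,\DD^2-\tfrac25\,\DD(1-p)\DD-\tfrac{24}{625}(1-p)\,.
\end{equation}
The second form follows from $\DD\,q=q(\DD+1)$, and shows that $\sP$ is
self-adjoint under $\DD^*=-\DD$. We also have
\begin{equation}\label{DP}
\DD\sP=\DD^5-(1-p)\prod_{j=1}^5\big(\DD+\tfrac j5\big)\,,\qquad
z^5\,\DD\sP(\sI)=\sI\,,
\end{equation}
the latter by comparing consecutive terms of $\sI$.

\subsection{Factorization}
Define differential operators
\[
\sU_0=C_0^{-1}\,,\qquad \sU_{k+1}=\nu_k^{-1}\,\DD\,\sU_k
\quad(0\leq k\leq3)\,.
\]

\begin{Prop}\label{factor}
We have $\sU_4=\sP$, $\ \nu_3=\nu_4=C_0$, and
$\nu_1=L^5(C_0C_1)^{-2}$.\footnote{The two scalar identities are
equivalent to the case $n=5$ of \cite[Theorem 2]{ZZ}.}
\end{Prop}

\begin{proof}
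Let $\varepsilon=\nu_4/C_0$. By \eqref{shift} and \eqref{mirror},
$\sS(H^k)=z^k\sU_k(\sI)$ for $0\leq k\leq4$, and one more step gives
$z^5\DD\sU_4(\sI)=\varepsilon\,\sI$. So $\DD\sU_4-\varepsilon\,\DD\sP$
annihilates $\sI$. But an operator $\sum_{m\geq m_0}q^m\beta_m(\DD)$
with $\beta_m\in\CC[\DD]$ and $\beta_{m_0}\neq0$ sends $\sI$ to a
series with nonzero leading term $q^{m_0+H/z}\beta_{m_0}(H/z)$. Hence
\[
\DD\sU_4=\varepsilon\,\DD\sP\,.
\]
Applying the adjoints of both sides to $1$ gives $\sP(\varepsilon')=0$.
Since $\sP(q^m)=m^4q^m+O(q^{m+1})$, the operator $\sP$ is injective on
$q\,\CC[[q]]$. So $\varepsilon=1$ and $\sU_4=\sP$. The coefficients of
$\DD^4$ then give $C_0\nu_0\nu_1\nu_2\nu_3=L^5$.
\end{proof}

Next, we rescale and shift the generators over $\LL$:\footnote{Similar
coordinates were introduced in \cite{YY} and are used in \cite{GJR}.}
\begin{equation}\label{abc}
\begin{aligned}
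\X&=-p^{-1}K_2\,,& a&=-5A_2-\tfrac35p\,,\\
b&=25p^{-1}A_4-\tfrac2{25}p\,,\qquad&
c&=250p^{-2}A_6-\tfrac4{125}p+\tfrac1{25}\,.
\end{aligned}
\end{equation}

\begin{Prop}\label{frame}
Let
\[
\sM=p\,\DD^2-a\,\DD-b\,,\qquad
\sN=\DD\,p\,\DD^2+\big(b-\tfrac25(1-p)\big)\DD-c\,.
\]
Then
\[
\sU_1=\frac{1}{C_0C_1}(\DD-\X)\,,\qquad
\sU_2=C_0C_1\,\sM\,,\qquad
\sU_3=C_0\,(\sN-\X\sM)\,.
\]
\end{Prop}

\begin{proof}
By \eqref{gens}, $a=p(2\X+\Y)$ and $b=p(\X_1-\X^2-\X\Y)$, so
\[
\sM=p\,(\DD-\X-\Y)(\DD-\X)\,.
\]
Substitute the values of the $\nu_k$ in the definition of the $\sU_k$,
and move $C_0$ and $C_1$ to the left. We obtain the stated formulas for
$\sU_1$ and $\sU_2$, and
\[
\sU_3=C_0(\DD+\X+\Y)\sM\,,\qquad \sP=\sU_4=(\DD+\X)(\DD+\X+\Y)\sM\,.
\]
With $\widetilde\sN=(\DD+a/p)\sM$, these read
\[
\sU_3=C_0(\widetilde\sN-\X\sM)\,,\qquad
\sP=\DD\widetilde\sN-(b/p)\sM\,.
\]
It remains to show $\widetilde\sN=\sN$. In the expansion of
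$\widetilde\sN$, the two terms $\pm a\DD^2$ cancel, so
\[
\widetilde\sN=\DD\,p\,\DD^2+\alpha\,\DD-\beta
\]
for some series $\alpha$ and $\beta$. Therefore
$\sP-\DD^2p\,\DD^2$ has leading term $(\alpha-b)\DD^2$, and \eqref{PF}
gives $\alpha=b-\frac25(1-p)$. Finally, $\sM(C_0)=0$ implies
$\widetilde\sN(C_0)=0$. Using $p'=p-1$, we find
\begin{align*}
\beta&=p\,(\X_2+3\X\X_1+\X^3)+(p-1)(\X_1+\X^2)+\alpha\X\\
&=p\,(\X_2+4\X\X_1-\X^2\Y)+(p-1)\big(\X_1+\X^2+\tfrac25\X\big)\,,
\end{align*}
which equals $c$ by \eqref{gens}.
\end{proof}

\section{Independence of the generators}\label{secindep}

\subsection{Monodromy}
Let $W$ be the space of solutions of $\sP(y)=0$ on a small disk near,
but not containing, $q=0$. For $y,w\in W$, the expression
\[
[y,w]=y\,\big((p\,w'')'-\tfrac25(1-p)w'\big)-p\,y'w''
\ -\ (y\leftrightarrow w)
\]
has derivative $y\,\sP(w)-w\,\sP(y)=0$. It defines a monodromy
invariant symplectic form on $W$. The series $I_0$ and $I_1$ lie in
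$W$, and letting $q\to0$ shows $[I_0,I_1]=0$.

The next result is a special case of a theorem of Beukers and Heckman
\cite{BH}. Only the classical local monodromies are needed to prove it.

\begin{Lemma}\label{dense}
The monodromy group is Zariski dense in $\mathrm{Sp}(W)$.
\end{Lemma}

\begin{proof}
The singular points are $0$, $5^{-5}$, and $\infty$. At $0$, all
exponents vanish, and the monodromy is $e^N$ with $N$ nilpotent and
$\ker N=\CC I_0$. At $5^{-5}$, the monodromy fixes a hyperplane
(Pochhammer's theorem, see \cite[Section 2]{BH}). Being symplectic, it
has the form $y\mapsto y+[y,\delta]\,\delta$. At $\infty$, the exponents
are $\frac15,\frac25,\frac35,\frac45$, so no nonzero solution is fixed.
Hence $[I_0,\delta]\neq0$, which means
$\delta\notin(\ker N)^\perp=\operatorname{im}N$. As $N$ has a single
Jordan block, the vectors $\delta_t=e^{tN}\delta$ span $W$.

An algebraic group containing a unipotent element contains the
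one-parameter subgroup through it. So the Lie algebra
$\mathfrak g\subset\mathfrak{sp}(W)=\mathrm{Sym}^2W$ of the Zariski
closure contains $\delta^2$ and all of its conjugates $\delta_t^2$.
Taking brackets, $[\delta_s,\delta_t]\,\delta_s\delta_t\in\mathfrak g$.
Since $[\delta_s,\delta_t]$ is a nonzero polynomial in $s$ and $t$,
every product $\delta_s\delta_t$ lies in $\mathfrak g$. These products
span $\mathrm{Sym}^2W$.
\end{proof}

\subsection{Independence}

\begin{Prop}\label{indep}
The series $C_0,C_1,K_2,A_2,A_4,A_6$ are algebraically independent over
$\CC(L)$.
\end{Prop}

\begin{proof}
The change of variables \eqref{gens} is triangular, and $L$ is algebraic
over $\CC(q)$. So it suffices to show that a polynomial $\Phi$ over
$\CC[q]$ which vanishes on $C_0,\X,\X_1,\X_2,C_1,\Y$ is zero. These six
series are the values at $(y,w)=(I_0,I_1)$ of
\begin{equation}\label{six}
y\,,\quad(\log y)'\,,\quad(\log y)''\,,\quad(\log y)'''\,,\quad
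(w/y)'\,,\quad\frac{(w/y)''}{(w/y)'}\,.
\end{equation}
After clearing denominators, the relation is a Zariski closed condition
on $(y,w)\in W^2$ and is preserved by analytic continuation. By Lemma
\ref{dense}, it holds on the $\mathrm{Sp}(W)$-orbit of $(I_0,I_1)$,
which consists of all linearly independent pairs with $[y,w]=0$.

At any point $q_0$ of the disk, we may prescribe $y,y',y'',y'''$ and
$w,w',w''$ freely with $y(q_0)\neq0$, and then choose $w'''(q_0)$ so
that $[y,w]=0$. The six quantities \eqref{six} thus take at $q_0$ all
values for which the first and the fifth are nonzero. Hence $\Phi$
vanishes identically at every $q_0$, and $\Phi=0$.
\end{proof}

\section{Higher genus}

\subsection{Overview}
We state the graph sum for the correlators and express its terms through
the operators $\sU_k$ and five scalar series $f_0,\ldots,f_4$. These
series will be shown to involve no generator other than $L$.

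\subsection{The graph sum}\label{secgraph}
By \eqref{shift} and Proposition \ref{factor}, the operator
$C_1H\star$ has characteristic polynomial $x^5-L^5$. Its eigenvalues
$\zeta^iL$ are distinct modulo $q$, so $\Omega$ is semisimple over
$\CC[[q]]$. Let $\epsilon_i$ be the corresponding idempotents, rescaled
to be orthonormal. Each $r_i=\eta(\epsilon_i,1)$ is a unit in
$\CC[[q]]$.

The Givental-Teleman theorem \cite{G2,Te}, in the conventions of
\cite[Section 2]{PPZ}, reconstructs $\Omega$ from a symplectic matrix
$R(z)=\mathrm{Id}+O(z)$. In terms of the entries
\[
\sR_i(\gamma;z)=\eta\big(R(z)\epsilon_i,\gamma\big)\in\CC[[q,z]]\,,
\qquad \sR_i(1;0)=r_i\,,
\]
the theorem has two parts.

\vspace{5pt}
\noindent\textbf{Flatness.} With $\Theta_i=z\DD+\zeta^iL$, we
have\footnote{This is the differential equation of $R$ along the
Frobenius manifold, see \cite{G2} and \cite[Section 7]{Te}, in the
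direction $H$. By the divisor equation, that direction is
$\partial/\partial T$. Flatness determines $R$ only up to constants of
integration, whose values we will not need.}
\begin{equation}\label{flat}
\Theta_i\big(\sR_i(\gamma;z)\big)=\sR_i(C_1H\star\gamma;z)\qquad
(\gamma\in V)\,.
\end{equation}

\noindent\textbf{Reconstruction.} The correlators are finite sums
\begin{equation}\label{graph}
\lan\gamma_1,\ldots,\gamma_n\ran_g=\sum_\Gamma
\frac1{|\mathrm{Aut}(\Gamma)|}\int_{\Mb_\Gamma}
\prod_v\mathrm{Cont}(v)\prod_e\mathrm{Cont}(e)\prod_l\mathrm{Cont}(l)\,.
\end{equation}
Here, $\Gamma$ runs over stable graphs of genus $g$ with $n$ legs and
with a label in $\{0,\ldots,4\}$ at each vertex, and $\Mb_\Gamma$ is the
product of the moduli spaces of curves of the vertices.
\begin{enumerate}
\item[$\bullet$] A vertex of genus $h$, valence $m$, and label $i$
contributes
\[
r_i^{2-2h-m}\sum_{k\geq0}\frac1{k!}\,\pi_{k*}\prod_{j=m+1}^{m+k}
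\psi_j\left(1-\frac{\sR_i(1;-\psi_j)}{r_i}\right),
\]
where $\pi_k:\Mb_{h,m+k}\to\Mb_{h,m}$ forgets the last $k$ points.
\item[$\bullet$] An edge with labels $i,j$ and cotangent classes $x,y$
at its ends contributes the power series
\[
\sE_{ij}=\frac1{x+y}\left(\delta_{ij}-\frac15\sum_{k=0}^4
\sR_i(H^k;-x)\,\sR_j(H^{3-k};-y)\right).
\]
\item[$\bullet$] The leg $l$, at a vertex with label $i$, contributes
$\sR_i(\gamma_l;-\psi_l)$.
\end{enumerate}

\subsection{The $R$-matrix}
For an operator $\sU=\sum_ju_j\DD^j$, let
$\sU^{(i)}=\sum_ju_j(\Theta_i/z)^j$. The substitution respects
composition. Define
\[
f_i=C_0\,\sR_i(1;z)\,.
\]
By \eqref{shift}, \eqref{flat}, and Proposition \ref{factor},
\begin{equation}\label{RU}
\sR_i(H^k;z)=z^k\,\sU_k^{(i)}(f_i)\quad(0\leq k\leq4)\,,\qquad
z^5(\DD\sP)^{(i)}(f_i)=f_i\,.
\end{equation}

\begin{Lemma}\label{poly}
The coefficients of $f_i$ in $z$ lie in $L\,\CC[L]$, and $f_i|_{z=0}$ is
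a nonzero constant multiple of $L$.
\end{Lemma}

\begin{proof}
Write $\lambda=\zeta^i$, $\Theta=\Theta_i$, and
$f_i=\sum_k\phi_kz^k$. By \eqref{DP} and \eqref{RU}, $f_i$ is
annihilated by
\[
\sW=\Theta^5-1-(1-L^{-5})\prod_{j=1}^5\Big(\Theta+\frac{jz}5\Big)
=\sum_{j=0}^5z^j\,\sW_j\,.
\]
Since $L'=\frac15L(L^5-1)$, the derivation $\DD$ maps $\CC[L]$
\emph{onto} the ideal
\[
J=L(L^5-1)\,\CC[L]\,.
\]

We claim $\sW_j(\phi)\in J$ for all $j$ and all $\phi\in L\,\CC[L]$.
Modulo $J$, the operator $\Theta$ acts on $\CC[L,z]$ as multiplication
by $\lambda L$, so
\[
(\Theta^5-1)(\phi)\equiv(L^5-1)\,\phi\equiv0\,.
\]
Next, $(L^j)'=-\frac j5L^j+\frac j5L^{j+5}$ shows that
$\Theta+\frac{jz}5$ maps $L^j\,\CC[L,z]$ into $L^{j+1}\,\CC[L,z]$.
The five factors of the product, applied in order, therefore send $\phi$
into $L^6\,\CC[L,z]$. As $(1-L^{-5})L^6$ generates $J$, the claim
follows.

Modulo $z^2$,
\[
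\Theta^5\equiv L^5+z\lambda^4L^4\big(5\DD+2(L^5-1)\big)\,,\qquad
\prod_{j=1}^5\Big(\Theta+\frac{jz}5\Big)\equiv\Theta^5+3z\lambda^4L^4\,.
\]
Hence $\sW_0=0$ and
$\sW_1=\lambda^4L^{-1}\big(5\DD-(L^5-1)\big)=5\lambda^4\,\DD\,L^{-1}$.
The coefficient of $z^{k+1}$ in $\sW(f_i)=0$ is
\[
5\lambda^4\,(\phi_k/L)'=-\sum_{j=2}^5\sW_j(\phi_{k+1-j})\,,
\]
with $\phi_m=0$ for $m<0$. By induction and the claim, the right side
lies in $J=\DD(\CC[L])$. So $\phi_k/L\in\CC[L]$. For $k=0$, the right
side vanishes, and $\phi_0=C_0r_i\neq0$.
\end{proof}

\subsection{Vertex, edge, and leg terms}
The ring $\LL$ is closed under $\DD$, so Lemma \ref{poly} gives
\begin{equation}\label{hol}
\Theta_i^{\,j}(f_i)\in\LL[[z]]\qquad(j\geq0)\,.
\end{equation}
By \eqref{RU}, \emph{all generators other than $L$ enter $R$ only
through the coefficients of the operators $\sU_k$}.

\begin{Prop}\label{terms}
As series in tautological classes, the terms of \eqref{graph} have
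coefficients in
\begin{enumerate}
\item[$\bullet$] $C_0^{2h-2+m}\,\LL$ for a vertex of genus $h$ and
valence $m$,
\item[$\bullet$] $\BB$ for an edge,
\item[$\bullet$] $(C_0C_1)^{-1}\BB$ for a leg with insertion $H$.
\end{enumerate}
\end{Prop}

\begin{proof}
For vertices, use Lemma \ref{poly} together with
$r_i=f_i|_{z=0}/C_0$ and $\sR_i(1;z)/r_i=f_i/f_i|_{z=0}$.
By Propositions \ref{factor} and \ref{frame}, the series
$\sR_i(H^k;z)$ for $k=0,1,2,3,4$ lie in $\BB[[z]]$ after removing the
factors
\[
C_0^{-1}\,,\quad(C_0C_1)^{-1}\,,\quad C_0C_1\,,\quad C_0\,,\quad1\,.
\]
This settles the legs. The factors cancel in each pair $H^k,H^{3-k}$,
so the numerator of $\sE_{ij}$ has coefficients in $\BB$. The same then
holds for its quotient by $x+y$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{fg}}
By \eqref{div}, $\partial^k\F_g/\partial T^k$ is the genus $g$
correlator with $k$ insertions of $H$. For each graph in \eqref{graph},
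the numbers $2h-2+m$ of the vertices add up to $2g-2+k$. By Proposition
\ref{terms}, the contribution of the graph lies in
\[
C_0^{2g-2+k}\,(C_0C_1)^{-k}\,\BB=C_0^{2g-2}\,C_1^{-k}\,\BB\,.
\]
The case $k=0$ is (i), and the case $k\geq1$ is (ii). \qed

\subsection{Cutting an edge}
Let $\partial$ be a derivation of $\AAA$ which annihilates $\LL$ and
$C_0$. By \eqref{RU} and \eqref{hol},
\begin{equation}\label{dR}
\partial\,\sR_i(H^k;z)=z^k\,(\partial\sU_k)^{(i)}(f_i)\,,
\end{equation}
where $\partial$ acts on the coefficients of $\sU_k$. We always have
$\partial\sU_0=\partial\sU_4=0$.

\begin{Lemma}\label{cut}
Suppose there are $\theta\in\AAA$ and finitely many
$\alpha_s,\beta_s\in V$ such that
\[
\partial\sE_{ij}=\theta\sum_s\sR_i(\alpha_s;-x)\,\sR_j(\beta_s;-y)
\]
for all $i,j$. Then, for $g\geq2$,
\[
\partial\F_g=\frac\theta2\sum_s\left(\lan\alpha_s,\beta_s\ran_{g-1}
+\sum_{h=1}^{g-1}\lan\alpha_s\ran_h\,\lan\beta_s\ran_{g-h}\right).
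\]
\end{Lemma}

\begin{proof}
By Proposition \ref{terms}, $\partial$ annihilates the vertex terms. By
the Leibniz rule, $\partial\F_g$ is then half the sum over graphs with a
distinguished oriented edge, at which $\sE_{ij}$ is replaced by
$\partial\sE_{ij}$. Cutting the edge produces either a stable graph of
genus $g-1$ with two legs, or an ordered pair of one-legged stable
graphs of genera $h$ and $g-h$ with $1\leq h\leq g-1$. The
correspondence is bijective and respects automorphisms. By hypothesis,
the new legs carry the leg terms of $\alpha_s$ and $\beta_s$, so
\eqref{graph} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{hae}: first equation}
Take
\[
\partial=\frac{\partial}{\partial A_2}
-\frac{K_2}5\frac{\partial}{\partial A_4}
+\frac{K_2^2}{50}\frac{\partial}{\partial A_6}\,.
\]
From \eqref{abc},
\[
\partial\X=0\,,\qquad\partial a=-5\,,\qquad\partial b=5\X\,,\qquad
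\partial c=5\X^2\,.
\]
So $\partial\sM=5(\DD-\X)$ and $\partial\sN=5\X(\DD-\X)$, and
Proposition \ref{frame} gives
\[
\partial\sU_2=5\,C_0^2C_1^2\,\sU_1\,,\qquad
\partial\sU_1=\partial\sU_3=0\,.
\]
By \eqref{dR}, the only entries of $R$ with nonzero derivative are
\[
\partial\,\sR_i(H^2;z)=5z\,C_0^2C_1^2\,\sR_i(H;z)\,.
\]
In $\sE_{ij}$, the terms $k=1$ and $k=2$ produce the factors $y$ and
$x$, whose sum cancels the denominator:
\[
\partial\sE_{ij}=C_0^2C_1^2\,\sR_i(H;-x)\,\sR_j(H;-y)\,.
\]
Lemma \ref{cut} now yields
\[
\frac{\partial\F_g}{C_0^2C_1^2}
=\frac12\lan H,H\ran_{g-1}
+\frac12\sum_{h=1}^{g-1}\lan H\ran_h\,\lan H\ran_{g-h}\,,
\]
which is the first equation by \eqref{div}. \qed

\subsection{Proof of Theorem \ref{hae}: second equation}
Take $\partial=\partial/\partial K_2$. By \eqref{abc}, $\partial$
annihilates $a$, $b$, $c$, and $\partial\X=-L^5$. Proposition
\ref{frame} gives
\[
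\partial\sU_1=\frac{L^5}{C_1}\,\sU_0\,,\qquad
\partial\sU_2=0\,,\qquad
\partial\sU_3=\frac{L^5}{C_1}\,\sU_2\,.
\]
By \eqref{dR}, the only entries of $R$ with nonzero derivative are
\[
\partial\,\sR_i(H^k;z)=\frac{zL^5}{C_1}\,\sR_i(H^{k-1};z)\,,\qquad k=1,3\,.
\]
The denominator of $\sE_{ij}$ cancels again:
\[
\partial\sE_{ij}=\frac{L^5}{5C_1}\Big(\sR_i(1;-x)\,\sR_j(H^2;-y)
+\sR_i(H^2;-x)\,\sR_j(1;-y)\Big)\,.
\]
By Lemma \ref{cut},
\[
\frac{\partial\F_g}{\partial K_2}=\frac{L^5}{5C_1}
\left(\lan H^2,1\ran_{g-1}
+\sum_{h=1}^{g-1}\lan1\ran_h\,\lan H^2\ran_{g-h}\right).
\]
The first term vanishes by \eqref{unit}, since $g-1\geq1$. The others
vanish by \eqref{grade}. \qed

\end{document}
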